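\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\BL}{\mu^{\mathrm{BL}}}
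\DeclareMathOperator{\SLE}{SLE}

\begin{document}

\title{A loop-soup inversion formula and the uniqueness of generalized restriction measures and Malliavin-Kontsevich-Suhov measures for $c\in(0,1]$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cai and Gao proved that, for central charge $c\in(0,1]$, the generalized chordal and radial restriction measures and the Malliavin-Kontsevich-Suhov measures are unique, and they expressed these measures through loop-soup clusters. We derive their theorems from one identity. If the weight appearing in the restriction property is evaluated at a set $A$ together with the clusters attached to it, then its mean is exactly the indicator that $A$ is avoided. The identity is proved by a single conditioning. The chordal and radial formulas then follow from Tonelli's theorem, and the loop formula from Tonelli's theorem and the commutativity of convolution.
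\end{abstract}

\section{Introduction}

Conformal restriction measures were classified by Lawler, Schramm and Werner~\cite{LSW03} in the chordal case, by Wu~\cite{Wu15} in the radial case, and by Werner~\cite{Wer08} for loops. All of them are described by $\SLE_{8/3}$ and its variants. For other $\kappa\in(0,4]$, the restriction property of $\SLE_\kappa$ contains an extra factor, the exponential of a Brownian loop mass, whose coefficient is given by the \emph{central charge}
\begin{equation}\label{eq:c}
c=\frac{(6-\kappa)(3\kappa-8)}{2\kappa}.
\end{equation}
Measures with this \emph{generalized restriction} property were constructed in~\cite{LSW03,Dub05,WW13,Qia21}. Their loop versions, the \emph{Malliavin-Kontsevich-Suhov (MKS) measures}~\cite{KS07}, were constructed in~\cite{KW16,Zha21}.

When $c\ne0$, the restriction property prescribes only weighted avoidance probabilities, so uniqueness requires an argument. Baverez and Jego~\cite{BJ24} proved it for MKS measures with $c\le1$. Cai and Gao~\cite{CG25} treated the chordal, radial and loop cases for $c\in(0,1]$, with explicit formulas, and gave a second proof of the loop case in~\cite{CG26}. Cai~\cite{Cai26} settled the chordal case for $c\in[-2,0)$, and Xie~\cite{Xie26} the chordal and radial cases for all $c\le1$.

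The purpose of this paper is to give a short proof of the main theorems of~\cite{CG25}, formulas included. We recall them in Sections~\ref{sec:intro-chordal} and~\ref{sec:intro-loop}, with their original numbers, and compare our proof with the earlier ones in Section~\ref{sec:compare}.

\subsection{Generalized chordal restriction measures}\label{sec:intro-chordal}

Write $\D$ for the unit disk, $\S^1$ for the unit circle and $\S^1_+$ for its closed upper half. The space $\cK$ (resp.\ $\cK_-$) consists of the compact connected sets $K\subset\ol\D$ with $\C\setminus K$ connected and $K\cap\S^1=\{-1,1\}$ (resp.\ $K\cap\S^1=\S^1_+$). The family $\cQ$ (resp.\ $\cQ_-$) consists of the compact sets $A\subset\ol\D$ that avoid $\{-1,1\}$ (resp.\ $\S^1_+$) and for which $\D\setminus A$ is simply connected. The events $\{K\cap A=\emptyset\}$, together with the empty event, form a $\pi$-system, and we use the $\sigma$-algebra that it generates.

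For $A\in\cQ$, take a conformal map $f_A:\D\setminus A\to\D$ fixing $\pm1$. The number
\[
\Phi(A):=f_A'(1)f_A'(-1)\in(0,1]
\]
is the same for every such map. Let $\BL$ be the Brownian loop measure~\cite{LW04}, and let $\Lambda_\D(K,A)$ be the mass it gives to the loops in $\D$ that meet both $K$ and $A$.

\begin{definition}\label{def:chordal}
A probability measure $\P$ on $\cK$ (resp.\ $\cK_-$) is a two-sided (resp.\ one-sided) chordal $c$-restriction measure with exponent $\alpha\in\R$ if, for each $A$ in $\cQ$ (resp.\ $\cQ_-$),
\begin{equation}\label{eq:res}
\one_{K\cap A=\emptyset}\,\P(dK)=\Phi(A)^\alpha\exp\Big(-\frac c2\Lambda_\D(K,A)\Big)\,\P_A(dK),
\end{equation}
where $\P_A$ is the law of $f_A^{-1}(K)$ under $\P$. The Dirac mass at $K=\S^1_+$, which satisfies the one-sided relation with $\alpha=0$, is regarded as degenerate and is not counted.
\end{definition}

\begin{theorem}[\cite{CG25}]\label{thm:chordal}
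Let $c\in(0,1]$, and let $\kappa\in(\frac83,4]$ solve~\eqref{eq:c}. For each $\alpha\in\R$ there is at most one two-sided (resp.\ one-sided) chordal $c$-restriction measure with exponent $\alpha$. There is one exactly when $\alpha\ge\frac{6-\kappa}{2\kappa}$ (resp.\ $\alpha>0$).
\end{theorem}

Uniqueness comes from a formula for the avoidance probabilities. In a collection $\cL$ of loops, two loops are equivalent if a finite chain of intersecting loops joins them, and a \emph{cluster} is the union of an equivalence class. Let $\cC(A;\cL)$ be the union of $A$ with the clusters that meet it. Let $\cL_\D$ be the Poisson process of loops in $\D$ with intensity $\frac c2\BL$, write $\bP,\bE$ for its law and expectation, and put
\[
\wt A:=\ol{\cC(A;\cL_\D)}.
\]
Let $E$ be the event that one component $O$ of $\ol\D\setminus\wt A$ contains both $-1$ and $1$. On $E$, we fill in the other components by setting $\wh A:=\ol\D\setminus O$.

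\begin{theorem}[\cite{CG25}]\label{thm:formula}
Let $c\in(0,1]$, and let $\P$ be a two-sided (resp.\ one-sided) chordal $c$-restriction measure with exponent $\alpha\in\R$. For each $A$ in $\cQ$ (resp.\ $\cQ_-$),
\begin{equation}\label{eq:formula}
\P[K\cap A=\emptyset]=\bE\big[\one_E\,\Phi(\wh A)^\alpha\big].
\end{equation}
\end{theorem}

To describe our proof, introduce the weight
\[
M(K,A):=\one_{K\cap A=\emptyset}\exp\Big(\frac c2\Lambda_\D(K,A)\Big).
\]
Since $\P_A$ has total mass one, \eqref{eq:res} gives
\begin{equation}\label{eq:mean}
\int M(K,A)\,\P(dK)=\Phi(A)^\alpha .
\end{equation}
The problem is to remove the exponential from the left side. We show that, for \emph{deterministic} $K$ and $A$,
\begin{equation}\label{eq:inversion}
\bE\big[M(K,\wt A)\big]=\one_{K\cap A=\emptyset}.
\end{equation}
Integrating this \emph{inversion formula} against $\P$ and using~\eqref{eq:mean} yields~\eqref{eq:formula}. The radial case is identical; see Section~\ref{sec:radial}.

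\subsection{The Malliavin-Kontsevich-Suhov measure}\label{sec:intro-loop}

Let $\Lambda^*$ denote the normalized Brownian loop mass of~\cite{FL13}. It is finite on pairs of disjoint non-polar compact sets, and it is M\"obius invariant. Simply connected domains in $\C$ are always assumed to differ from $\C$.

\begin{definition}[\cite{KS07}]\label{def:mks}
Let $\mu$ be a nonzero Borel measure on simple loops in $\C$ which, for all $R,\delta>0$, gives finite mass to the loops in $R\D$ of diameter greater than $\delta$. For a simply connected domain $D$, set
\[
\mu_D(d\eta):=\one_{\eta\subset D}\exp\Big(\frac c2\Lambda^*(\eta,\partial D)\Big)\mu(d\eta).
\]
We call $\mu$ an MKS measure if every conformal map $D\to D'$ sends $\mu_D$ to $\mu_{D'}$.
\end{definition}

\begin{theorem}[\cite{BJ24,CG25}]\label{thm:mks}
For $c\in(0,1]$, any two MKS measures are proportional.
\end{theorem}

Here too there is a formula. Werner's measure $\cW$ is the image of $\BL$ under the map taking a loop to its outer boundary. The $\SLE_{8/3}$ loop soup $\cL^\cW$ is the Poisson process in $\C$ with intensity $\frac c2\cW$; in the loop case, $\bP$ and $\bE$ refer to it. For a simply connected $D\ni0$, remove from $D$ the closure of the union of the clusters that meet $\partial D$, and let $D_\infty$ be the component of $0$ in what is left. Almost surely $0$ is not removed (see~\cite[Section~2]{KW16} or Lemma~\ref{lem:integrable}). Let $f_{D,\infty}:D_\infty\to\D$ be conformal with $f_{D,\infty}(0)=0$ and $f'_{D,\infty}(0)>0$, and put
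\[
X_D:=\log f_{D,\infty}'(0).
\]
A superscript $0$ on a measure denotes its restriction to the loops that surround $0$.

\begin{theorem}[\cite{CG25}]\label{thm:mks-formula}
Let $c\in(0,1]$ and let $\mu$ be an MKS measure. There is $\lambda\in(0,\infty)$ such that, for all simply connected domains $U\subset D$ containing $0$,
\begin{equation}\label{eq:mks-formula}
\mu^0[\eta\subset D,\ \eta\not\subset U]=\lambda\,\bE[X_U-X_D]=\lambda\,\bE[X_U]-\lambda\,\bE[X_D].
\end{equation}
\end{theorem}

\subsection{Comparison with earlier proofs}\label{sec:compare}

The proofs in~\cite{CG25,CG26} attach loops to $A$ one generation at a time, apply the restriction property at every step, and pass to the limit. Most of the work lies in that limit. In~\cite{CG25} it requires the approximation of clusters by finite subclusters, a boundary version of the Carath\'eodory kernel theorem, and a proof that a residual loop mass vanishes. The loop case also uses a Markov property of whole-plane clusters, asymptotics for the mass of small loops, and distortion estimates. We use none of these, since the restriction property is applied only once, to the final set.

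The proof in~\cite{Xie26}, inspired by~\cite{Cai26}, averages~\eqref{eq:mean} over a random set $A$ bounded by $\SLE_\kappa(\kappa-2)$ arcs. This identifies the law of the uniformizing maps of $K$ composed with independent random maps. The composition is then undone by an induction on the joint moments of Taylor coefficients. We also average over a random set, but for our choice the average is already an indicator, so nothing remains to be undone and uniqueness needs no SLE. On the other hand, the methods of~\cite{BJ24,Cai26,Xie26} reach negative $c$, and ours does not.

Several ideas are borrowed. The formulas themselves, and the use of the $\SLE_{8/3}$ loop soup through~\cite{CW24}, are due to~\cite{CG25}. Averaging over a test set is the starting point of~\cite{Cai26,Xie26}. Reading $\exp(-\frac c2\Lambda_\D)$ as a Poisson void probability, and splitting a soup according to whether its loops hit a given set, are standard~\cite{LSW03,LW04,SW12,WW13}. Identities of the same type as~\eqref{eq:inversion} are known for stopping sets of Poisson processes~\cite{Zuy99,Pri15}. For the range of $\alpha$ we quote the known constructions and use the symmetry argument of~\cite[Corollary~8.6]{LSW03}, as is done in~\cite{CG25}. What we add, to our knowledge, is the use of~\eqref{eq:inversion} and the convolution argument of Section~\ref{sec:convolution}.

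\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{sec:general} contains the inversion formula and the chordal and radial cases. Section~\ref{sec:loop} deals with loops, and Section~\ref{sec:discussion} with the scope of the method. Appendix~\ref{app} checks that $X_D$ is integrable, which is needed only for the second equality in~\eqref{eq:mks-formula}.

\section{Generalized chordal and radial restriction measures}\label{sec:general}

\subsection{The chordal case}

From now on $c\in(0,1]$. We use two published facts about Brownian loops.
\begin{itemize}
\item[(B1)] The restrictions of $\BL$ to domains are conformally invariant, and $\Lambda_\D(K,A)<\infty$ for disjoint compact sets $K,A\subset\ol\D$~\cite{LW04}.
\item[(B2)] Almost surely, for each $\eps>0$, the union of the clusters of $\cL_\D$ of diameter greater than $\eps$ is relatively compact in $\D$~\cite[Lemmas~9.4 and~9.7]{SW12}.
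\end{itemize}
Clusters that meet a compact set $B$ and approach a point outside $B$ have diameters bounded from below. Hence (B2) implies that, almost surely,
\begin{equation}\label{eq:SW}
\wt B\subset B\cup\D\qquad\text{for every compact }B\subset\ol\D.
\end{equation}

The next two lemmas deal with the closure in the definition of $\wt A$. The first is a standard property of Brownian motion, and the second is~\eqref{eq:SW} in another domain.

\begin{lemma}\label{lem:closure}
Let $C$ be a connected subset of the Riemann sphere $\wh\C$ with more than one point. Then $\BL$-almost every loop that meets $\ol C$ also meets $C$.
\end{lemma}
\begin{proof}
The measure $\BL$ is a mixture of Brownian bridges from a point to itself. If such a bridge meets $\ol C$, it first does so before its terminal time, say at the point $z$. On compact time intervals before the terminal time, the bridge is absolutely continuous with respect to Brownian motion. So, by the strong Markov property, it goes on to trace arbitrarily small closed curves surrounding $z$. A small enough such curve separates two points of $C$, and therefore meets $C$.
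\end{proof}

Call a compact set $B\subset\ol\D$ \emph{attached} if $B\cup\S^1$ is connected. In that case $O\cap\D$ is a simply connected domain for every component $O$ of $\ol\D\setminus B$. All elements of $\cK$, $\cK_-$ and $\cQ$ are attached, and $\wt A$ is attached whenever $A$ is.

\begin{lemma}\label{lem:away}
Let $K$ and $A$ be disjoint attached sets, and let $\cL'$ consist of the loops of $\cL_\D$ that avoid $K$. Almost surely, the closure of $\cC(A;\cL')$ avoids $K$.
\end{lemma}
\begin{proof}
By compactness, $A$ meets only finitely many components $O$ of $\ol\D\setminus K$, and each $A\cap O$ is compact. Every cluster of $\cL'$ lies in a single component, so we may assume that $A\subset O$. By Schwarz reflection, a conformal map $\phi:O\cap\D\to\D$ extends to a homeomorphism from $O$ onto a subset of $\ol\D$. It sends the loops of $\cL'$ in $O$ to a copy of $\cL_\D$. For this copy and $B=\phi(A)$, \eqref{eq:SW} shows that $\wt B\subset\phi(O)$. Thus $\phi^{-1}(\wt B)$ is a compact subset of $O$ containing $\cC(A;\cL')$.
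\end{proof}

\begin{proposition}[Inversion formula]\label{prop:inversion}
For all attached sets $K$ and $A$, we have $\bE[M(K,\wt A)]=\one_{K\cap A=\emptyset}$.
\end{proposition}
\begin{proof}
Both sides vanish if $K$ meets $A$, so assume that it does not. Split $\cL_\D$ into the loops $\cL'$ that avoid $K$ and the loops $\cL''$ that meet $K$. These are independent Poisson processes. Put
\[
C':=\cC(A;\cL'),\qquad A':=\ol{C'},\qquad H:=\{\text{no loop of $\cL''$ meets $C'$}\}.
\]
If $H$ fails, then $\wt A$ contains a loop of $\cL''$, so $M(K,\wt A)=0$. If $H$ holds, then no chain of loops starting from $A$ contains a loop of $\cL''$, because the first such loop would meet $C'$. Hence $\wt A=A'$ on $H$. Since $A'$ avoids $K$ by Lemma~\ref{lem:away}, we have almost surely
\[
M(K,\wt A)=\one_H\exp\Big(\frac c2\Lambda_\D(K,A')\Big).
\]
The exponential is a function of $\cL'$, and it is finite by (B1). On the other hand,
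\[
\bP[H\mid\cL']=\exp\Big(-\frac c2\Lambda_\D(K,C')\Big)=\exp\Big(-\frac c2\Lambda_\D(K,A')\Big),
\]
where the second equality is Lemma~\ref{lem:closure} for the connected set $C'\cup\S^1$. The two exponentials cancel, so $\bE[M(K,\wt A)\mid\cL']=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Every $K$ is connected and contains $\pm1$, so $M(K,\wt A)=0$ outside $E$. On $E$, a connected set that meets $O$ hits $\wt A$ if and only if it hits $\wh A=\ol\D\setminus O$. Applying this to $K$ and to the loops that meet $K$ gives $M(K,\wt A)=M(K,\wh A)$. Moreover $\wh A\in\cQ$, because $\wt A$ is attached. If $A\in\cQ_-$, then~\eqref{eq:SW} shows that almost surely $E$ holds and $\wh A\in\cQ_-$. By Proposition~\ref{prop:inversion}, Tonelli's theorem\footnote{The function $M$ is jointly Borel for the Hausdorff metric, and our $\sigma$-algebras are the Borel ones. Indeed, $K$ avoids a closed disk if and only if it avoids the union of that disk with some rational polygonal path leading from it out of $\ol\D$. After filling, this is a countable union of generating events.} and~\eqref{eq:mean},
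\[
\P[K\cap A=\emptyset]=\int\bE\big[M(K,\wt A)\big]\,\P(dK)
=\bE\Big[\one_E\int M(K,\wh A)\,\P(dK)\Big]=\bE\big[\one_E\,\Phi(\wh A)^\alpha\big].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chordal}]
\emph{Uniqueness.} Formula~\eqref{eq:formula} determines $\P$ on a generating $\pi$-system.

\emph{Existence.} Two-sided measures with $\alpha\ge\frac{6-\kappa}{2\kappa}$ are constructed in~\cite[Proposition~6.2]{Qia21}. For $\rho>-2$, consider $\SLE_\kappa(\rho)$ from $-1$ to $1$ with force point immediately on the upper side of $-1$. The closed region above it is a one-sided sample with exponent
\begin{equation}\label{eq:rho}
\alpha=\frac{(\rho+2)(\rho+6-\kappa)}{4\kappa};
\end{equation}
see~\cite{Dub05,WW13}. This exponent increases from $0$ to $\infty$ with $\rho$, and equals $\frac{6-\kappa}{2\kappa}$ at $\rho=0$.

\emph{Non-existence for $\alpha\le0$.} Since $\Phi\le1$, \eqref{eq:formula} shows that each $A\in\cQ_-$ is avoided almost surely. Countably many such sets cover $\D$, so $K\subset\S^1$ almost surely. This is impossible in the two-sided case and degenerate in the one-sided case.

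\emph{Non-existence in the two-sided case for $0<\alpha<\frac{6-\kappa}{2\kappa}$.} Suppose that $\P$ exists. Let $O_\pm$ be the component of $\ol\D\setminus K$ containing $\pm i$; these two components are distinct. A set $A\in\cQ_-$ avoids $K$ if and only if it avoids $\ol\D\setminus O_-\in\cK_-$. By~\eqref{eq:formula}, the law of $\ol\D\setminus O_-$ is therefore the one-sided measure with exponent $\alpha$. So $O_-$ is the region below an $\SLE_\kappa(\rho)$, with $\rho<0$ by~\eqref{eq:rho}. We claim that $\P[0\in O_-]>\frac12$. The claim applies equally to the mirror image of $\P$, which gives $\P[0\in O_+]>\frac12$, a contradiction.

The claim follows from Schramm's martingale~\cite{Sch01}. Map $(\D,-1,1,0)$ to $(\mathbb H,0,\infty,i)$. The Loewner maps $g_t$ are driven by $dW_t=\sqrt\kappa\,dB_t+\rho\,(W_t-V_t)^{-1}dt$, where $V_t\le W_t$ is the force point. Let $Z_t=g_t(i)-W_t$ and $\theta_t=\arg Z_t$, up to the time $T\le\infty$ at which $i$ is swallowed. Let $F:[0,\pi]\to[0,1]$ be the increasing bijection with $F'$ proportional to $\sin^{8/\kappa-2}$. It\^o's formula gives
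\[
dF(\theta_t)=F'(\theta_t)\,\frac{\sin\theta_t}{|Z_t|}\,dW_t .
\]
As $\rho<0$, this bounded process has strictly negative drift, so $\E[F(\theta_{T-})]<F(\frac\pi2)=\frac12$. Now $\theta_t/\pi$ is the harmonic measure from $i$ of the boundary to the left of the tip, so $\theta_{T-}=\pi$ when $i$ lies to the left of the curve. The curve almost surely misses $i$. Hence $i$ lies to its right with probability greater than $\frac12$, as claimed.
\end{proof}

\subsection{The radial case}\label{sec:radial}

In this subsection the marked points are $0$ and $1$. Thus $\cK$ consists of the compact connected $K\subset\ol\D$ with $\C\setminus K$ connected, $0\in K$ and $K\cap\S^1=\{1\}$. We define $\cQ$, $f_A$, $\P_A$, $E$ and $\wh A$ as before, with $\{0,1\}$ in place of $\{-1,1\}$.

\begin{definition}[\cite{Qia21}]
A probability measure $\P$ on $\cK$ is a radial $c$-restriction measure with exponents $(\alpha,\beta)$ if~\eqref{eq:res} holds for each $A\in\cQ$, with $\Phi(A)^\alpha$ replaced by $\Psi(A):=|f_A'(0)|^\alpha f_A'(1)^\beta$.
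\end{definition}

The following is~\cite[Theorem~2.8]{CG25}. The condition on $(\alpha,\beta)$ imposed there serves to justify a passage to the limit, and we do not need it.

\begin{theorem}\label{thm:radial}
Let $c\in(0,1]$ and $\alpha,\beta\in\R$. A radial $c$-restriction measure with exponents $(\alpha,\beta)$ satisfies $\P[K\cap A=\emptyset]=\bE[\one_E\Psi(\wh A)]$ for each $A\in\cQ$. In particular, there is at most one such measure.
\end{theorem}
\begin{proof}
The definition gives $\int M(K,A)\,\P(dK)=\Psi(A)$ for $A\in\cQ$. The sets $K$ and $A$ are attached. As before, $M(K,\wt A)$ vanishes outside $E$ and equals $M(K,\wh A)$ on $E$, where $\wh A\in\cQ$. It remains to integrate Proposition~\ref{prop:inversion} against $\P$.
\end{proof}

\section{The Malliavin-Kontsevich-Suhov measure}\label{sec:loop}

Let $\cW(V_1,V_2)$ be the $\cW$-mass of the loops that meet both $V_1$ and $V_2$. We use three published facts about $\cW$, none of which involves MKS measures.
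\begin{itemize}
\item[(W1)] The restrictions of $\cW$ to domains of $\wh\C$ are conformally invariant~\cite{Wer08}.
\item[(W2)] $\cW(V_1,V_2)<\infty$ for disjoint compact sets $V_1,V_2\subset\wh\C$~\cite[Lemma~4]{NW11}.
\item[(W3)] For a simple loop $\eta$ in a simply connected domain $D$, the difference $\cW(\eta,\partial D)-\Lambda^*(\eta,\partial D)$ is a conformal invariant of the pair $(D,\eta)$~\cite[Theorem~2.5 and the subsequent remark]{CW24}.
\end{itemize}
Fix an MKS measure $\mu$. Following~\cite{CG25}, we set
\[
\wh\mu_D(d\eta):=\one_{\eta\subset D}\exp\Big(\frac c2\cW(\eta,\partial D)\Big)\mu(d\eta).
\]
By (W3), the density of $\wh\mu_D$ with respect to $\mu_D$ is conformally invariant. Hence every conformal map $D\to D'$ sends $\wh\mu_D$ to $\wh\mu_{D'}$.

\subsection{Inversion and scaling}

\begin{proposition}\label{prop:inversion-loop}
For every simply connected $D\ni0$ and every simple loop $\eta$ surrounding $0$,
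\[
\bE\Big[\one_{\eta\subset D_\infty}\exp\Big(\frac c2\cW(\eta,\partial D_\infty)\Big)\Big]=\one_{\eta\subset D}.
\]
\end{proposition}
\begin{proof}
Let $A:=\wh\C\setminus D$, and let $\wt A$ now be the closure of $\cC(A;\cL^\cW)$ in $\wh\C$. This set is connected and contains $\infty$. Hence $\eta\subset D_\infty$ if and only if $\eta\cap\wt A=\emptyset$, and in that case $\cW(\eta,\partial D_\infty)=\cW(\eta,\wt A)$. We must therefore show that
\begin{equation}\label{eq:inversion-loop}
\bE\Big[\one_{\eta\cap\wt A=\emptyset}\exp\Big(\frac c2\cW(\eta,\wt A)\Big)\Big]=1\qquad\text{when }\eta\subset D.
\end{equation}
Define $\cL'$, $C'$ and $A'$ as in the proof of Proposition~\ref{prop:inversion}, with $K=\eta$ and the soup $\cL^\cW$. That proof applies unchanged, with (W2) in place of (B1), once we check the analogues of the two lemmas.

First, $A'$ avoids $\eta$ almost surely. Let $\phi$ map the exterior of $\eta$ in $\wh\C$ conformally onto $\D$. By (W1), it sends the loops of $\cL'$ outside $\eta$ to the outer boundaries of a copy of $\cL_\D$. Each cluster of these outer boundaries lies in a cluster of that copy. So~\eqref{eq:SW}, applied to the compact set $\phi(A)\subset\D$, shows that $\phi(C')$ is relatively compact in $\D$.

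Second, $\cW(\eta,C')=\cW(\eta,A')$. Indeed, $C'$ is connected and contains $\infty$, so a Brownian loop whose outer boundary misses $C'$ must itself miss $C'$. By Lemma~\ref{lem:closure}, almost every such loop misses $A'$.
\end{proof}

For a simply connected $D\ni0$, let $\tau(D)$ be minus the logarithm of its conformal radius at $0$. Thus $\tau$ decreases as the domain grows, and $X_D=\tau(D_\infty)\ge\tau(D)$. For a simple loop $\eta$ surrounding $0$, let $\tau(\eta)$ be the value of $\tau$ on its interior. We measure the size of loops by $\tau$ because conformal maps shift it exactly:
\begin{equation}\label{eq:shift}
\tau\big(f_{D,\infty}(\eta)\big)=\tau(\eta)-X_D\qquad\text{for }\eta\subset D_\infty.
\end{equation}
The next lemma is the usual decomposition into size and shape; compare~\cite[Section~2.3]{KW16}.

\begin{lemma}\label{lem:scaling}
There are $\lambda\in(0,\infty)$ and a probability measure $Q$ on loops $\xi$ with $\tau(\xi)=0$ such that $\mu^0$ is the image of $\lambda\,ds\otimes Q(d\xi)$ under $(s,\xi)\mapsto e^{-s}\xi$.
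\end{lemma}
\begin{proof}
Applying Definition~\ref{def:mks} to affine maps shows that $\mu$ is invariant under dilations and translations. Every simple loop surrounds a rational point, so $\mu^0\ne0$. Write a loop surrounding $0$ as $e^{-s}\xi$ with $\max_{z\in\xi}|z|=1$. For each Borel set $S$, the measure $\mu^0[s\in\cdot\,,\ \xi\in S]$ is locally finite and translation invariant, hence a multiple of Lebesgue measure. This gives the product form. Replacing $\xi$ by $e^{\tau(\xi)}\xi$ only translates $s$ for each fixed $\xi$, so we may arrange that $\tau(\xi)=0$.
\end{proof}

\subsection{The proof of Theorems~\ref{thm:mks} and~\ref{thm:mks-formula}}\label{sec:convolution}

\begin{proof}[Proof of Theorem~\ref{thm:mks-formula}]
For $t\in\R$, put
\[
N_D(t):=\mu^0[\eta\subset D,\ \tau(\eta)\le t],\qquad G(t):=\wh\mu_\D^0[\tau(\eta)\le t]\in[0,\infty].
\]
Integrate Proposition~\ref{prop:inversion-loop} against $\mu^0$ over $\{\tau\le t\}$. By Tonelli's theorem, the conformal invariance of $(\wh\mu_D)$ and~\eqref{eq:shift},
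\[
N_D(t)=\bE\big[\wh\mu^0_{D_\infty}[\tau(\eta)\le t]\big]=\bE\big[G(t-X_D)\big].
\]
The same holds for $U$, with the same unknown function $G$. We can eliminate $G$ without knowing anything about it:
\begin{equation}\label{eq:commute}
\bE\big[N_U(t-X_D)\big]=\bE\big[N_D(t-X_U)\big],
\end{equation}
because each side is the convolution of $G$ with the law of $X_U$ and the law of $X_D$.

By Lemma~\ref{lem:scaling}, $N_D(t)=\lambda\int_{-\infty}^tq(s)\,ds$, where $q(s):=Q[e^{-s}\xi\subset D]$. The function $q$ is at most $1$, vanishes for $s<\tau(D)$, and tends to $1$ as $s\to\infty$. In particular $\bE[N_D(t-X_D)]$ is finite, since $X_D\ge\tau(D)$. Subtract each side of~\eqref{eq:commute} from it. As $X_D\le X_U<\infty$ almost surely, we get
\[
\bE\big[(N_D-N_U)(t-X_D)\big]=\lambda\,\bE\Big[\int_{X_D}^{X_U}q(t-x)\,dx\Big].
\]
Now let $t\to\infty$. Since $(N_D-N_U)(t)=\mu^0[\eta\subset D,\ \eta\not\subset U,\ \tau(\eta)\le t]$, the left side increases to $\mu^0[\eta\subset D,\ \eta\not\subset U]$. The right side is at most $\lambda\bE[X_U-X_D]$, and it converges to this value by Fatou's lemma. This proves the first equality in~\eqref{eq:mks-formula}. The second holds because $X_U$ and $X_D$ are integrable (Lemma~\ref{lem:integrable}).
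\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mks}]
Multiply $\mu$ by a constant so that $\lambda=1$. We conclude as in~\cite[Section~3]{Wer08}. On loops surrounding $0$, consider the events $\{\eta\subset V\}$ with $V\ni0$ simply connected. They form a $\pi$-system, since such a loop lies in $V$ and $V'$ exactly when it lies in the component of $0$ in $V\cap V'$. They generate the Borel $\sigma$-algebra, since the filling of $\eta$ is measurable with respect to them and $\eta$ is its boundary.

For $0<r<R$, the intersection of $\{\eta\subset V\}$ with $\{\eta\subset R\D,\ \eta\not\subset r\D\}$ has the form $\{\eta\subset D,\ \eta\not\subset U\}$. Hence~\eqref{eq:mks-formula} determines the restriction of $\mu^0$ to $\{\eta\subset R\D,\ \eta\not\subset r\D\}$, which is a finite measure. Letting $r\to0$ and $R\to\infty$ determines $\mu^0$. Finally, $\mu$ is translation invariant and every simple loop surrounds a rational point, so $\mu^0$ determines $\mu$.
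\end{proof}

\section{Discussion}\label{sec:discussion}

\noindent\textbf{Arbitrary laws.} Proposition~\ref{prop:inversion} concerns a deterministic $K$. So for any law $\P$ on $\cK$ or $\cK_-$, the transform $m(A):=\int M(K,A)\,\P(dK)\in[0,\infty]$ is inverted by
\[
\P[K\cap A=\emptyset]=\bE\big[\one_E\,m(\wh A)\big].
\]
This gives the case $c\in(0,1]$ of~\cite[Theorem~1.1]{Xie26}, which states that $m$ determines $\P$.

\medskip
\noindent\textbf{The range of $c$.} In the proofs of uniqueness and of the formulas, the bound $c\le1$ enters only through (B2). The bound $c>0$ is needed for the soup to exist, and the argument says nothing about $c<0$.

\appendix
\section{Integrability of $X_D$}\label{app}

\begin{lemma}\label{lem:integrable}
For every simply connected $D\ni0$, the domain $D_\infty$ is almost surely well defined, and $\bE|X_D|<\infty$.
\end{lemma}
\begin{proof}
Let $p(s)$ be the probability that a cluster of $\cL^\cW$ meets both $\S^1$ and $e^{-s}\S^1$. Choose $r_0>0$ with $r_0\D\subset D$. By scaling, $D_\infty\supset r_0e^{-s}\D$ with probability at least $1-p(s)$, and on that event $\tau(D)\le X_D\le s-\log r_0$. It suffices to show that the nonincreasing function $p$ is integrable.

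We first check that $w(s):=\cW(\S^1,e^{-s}\S^1)$ decays exponentially, an estimate also used in~\cite{CG25}. Take the outer boundary of a Brownian loop of duration one. Let $\Delta$ be its diameter, which has moments of all orders, and let $a(r)$ be the area of its closed $r$-neighborhood. By~\cite[proof of Lemma~4]{NW11}, $\E[a(r)]=O(r^b)$ as $r\to0$, for some $b>0$. Let $\eps=e^{-s}\le\frac12$. A loop counted by $w(s)$ has diameter at least $\frac12$ and comes within $\eps$ of $0$. Under $\BL$, the root and the duration have intensity $dz\,dt/(2\pi t^2)$. Substituting $r=\eps/\sqrt t$, we obtain
\[
w(s)\le\frac1\pi\int_0^\infty\E\Big[a(r);\ \Delta\ge\frac r{2\eps}\Big]\frac{dr}r=O(\eps^{b/2})+O(\eps^{1/2}).
\]
The first term comes from $r\le\sqrt\eps$. For $r>\sqrt\eps$ we used that $a(r)\le4\pi\Delta^2\le8\pi\eps\Delta^3/r$ on the event in question.

Next let $\A_k:=\{e^{-ks}\le|z|\le e^{-(k-1)s}\}$ for $k=1,2,3$. A chain of loops crossing all three annuli contains, for $k=1$ and for $k=3$, a chain that crosses $\A_k$ and whose loops all meet $\A_k$. The probability that some loop meets both $\A_1$ and $\A_3$ is at most $w(s)$. The loops meeting $\A_1$ but not $\A_3$ are independent of those meeting $\A_3$ but not $\A_1$. Therefore
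\[
p(3s)\le p(s)^2+w(s).
\]
The limit $p(\infty)$ thus satisfies $p(\infty)\le p(\infty)^2$. Also $p(s)<1$, by~\eqref{eq:inversion-loop} with $D=\D$ and $\eta=e^{-s}\S^1$. Hence $p(\infty)=0$. Choose $s_0\ge1$ with $p(s_0)\le\frac16$. Integrating the last display over $[s_0,T]$ gives
\[
\frac13\int_{3s_0}^{3T}p(s)\,ds\le\frac16\int_{s_0}^{3T}p(s)\,ds+\int_{s_0}^\infty w(s)\,ds,
\]
so $\int_{3s_0}^{3T}p(s)\,ds$ stays bounded as $T\to\infty$.
\end{proof}

\end{document}
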